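\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\w}{{\bf w}}
\newcommand{\kk}{{\bf k}}
\newcommand{\ls}{\mathrm{sl}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\Sing}{{\rm Sing}}
\newcommand{\Poly}{{\rm Poly}}
\newcommand{\Res}{{\rm Res}}
\newcommand{\Wr}{{\rm Wr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\pf}{\noindent{\bf Proof:}\ \ }
\newcommand{\epf}{\hfill$\triangleleft$\medskip}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title[The Heine--Stieltjes correspondence by counting dimensions]
{The Heine--Stieltjes correspondence\\ and Bethe vectors in the $\ls_p$ Gaudin model,\\
by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

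\begin{abstract}
Scherbak, and independently Mukhin and Varchenko, extended a theorem of Heine and
Stieltjes by showing that the nondegenerate planes in a Schubert intersection in a
Grassmannian of polynomials correspond to the critical points of the master function of the
$\ls_p$ Gaudin model. Their proofs recover the plane by repeated integration.

We give a short proof by linear algebra. The critical point equations describe the image of
a linear map, and this is seen by comparing two dimensions.

Scherbak also stated that, for generic parameters, the Bethe vectors form a basis of the
singular vectors in a tensor product of symmetric powers of the standard representation. The
usual reduction to two factors meets a counterexample found later by Mukhin and Varchenko.
A second dimension count avoids this obstacle and proves the statement in full.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

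This paper gives new proofs of the two theorems of \cite{S}. We fix notation in
Sec.~\ref{s11}. The main theorem of \cite{S} is stated in Sec.~\ref{s12}, where we also
compare our proof with the earlier ones. Sec.~\ref{s13} recalls the Gaudin model, and
Sec.~\ref{s14} contains the second theorem.

\subsection{Spaces of polynomials and the Schubert calculus}\label{s11}
Let $\Poly_d$ be the space of complex polynomials of degree at most $d$, and
$G=G_p(\Poly_d)$ the Grassmannian of its $p$-dimensional subspaces. The non-zero elements of
$V\in G$ have exactly $p$ different degrees, and exactly $p$ different orders of vanishing at
any point of $\C$. We call them {\it the degrees} and {\it the orders} of $V$. The
{\it Wronskian} $W_V$ is the Wronski determinant of a basis of $V$, made monic.

A {\it Schubert index} is a sequence $\w$ of integers $d+1-p\geq w_1\geq\dots\geq w_p\geq0$.
For $\xi\in\C$, the planes with orders $w_{p+1-i}+i-1$, $1\le i\le p$, at $\xi$ form a
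Schubert cell with closure $\Omega_\w(\xi)$. The planes with degrees $d-w_i+i-p$ form a cell
with closure $\Omega_\w(\infty)$. These varieties have codimension $|\w|=\sum w_i$ and
cohomology class $\sigma_\w$. On the cell, $W_V$ has a root of multiplicity $|\w|$ at the given
point, the multiplicity at $\infty$ being $\dim G-\deg W_V$; see Sec.~\ref{s21}.

Fix distinct points $z=(z_1,\dots,z_n)$ and indices $\w(1),\dots,\w(n+1)$ with
$\sum|\w(j)|=\dim G$. Put
$$
\I(z)=\Omega_{\w(1)}(z_1)\cap\dots\cap\Omega_{\w(n)}(z_n)\cap\Omega_{\w(n+1)}(\infty).
$$
These conditions account for all roots of the Wronskian, so $\I(z)$ is also the intersection
of the cells. In particular it is finite, being a compact subvariety of an affine space.
It consists of the planes with the following orders at each $z_j$ and the following degrees:
$$
\rho_i(j)=w_{p+1-i}(j)+i-1,\qquad d_i=d-w_i(n+1)+i-p,\qquad 1\le i\le p .
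$$
Both sequences increase with $i$. We do not need the assumption $w_p(j)=0$ made in \cite{S}.

\subsection{Nondegenerate $p$-planes}\label{s12}
For a plane $V$ with degrees $d_1<\dots<d_p$, put $V_i=V\cap\Poly_{d_i}$ and $W_i=W_{V_i}$,
with $V_0=0$ and $W_0=1$. Following \cite{S}, we call $V\in\I(z)$ {\it nondegenerate} if
\begin{itemize}
\item $V_i$ has orders $\rho_1(j),\dots,\rho_i(j)$ at $z_j$, for all $i$ and $j$;
\item $W_i$ and $W_{i+1}$ have no common root outside $\{z_1,\dots,z_n\}$, for all $i$.
\end{itemize}
The analogue of the first condition at $\infty$, that $V_i$ has degrees $d_1,\dots,d_i$, always
holds. For $0\le i\le p$ define
$$
Z_i=\prod_{j=1}^n\prod_{l=1}^i(x-z_j)^{\rho_l(j)-l+1},\qquad
k_{p-i}=\sum_{l=1}^i(d_l-l+1)-\deg Z_i .
$$
Then $k_0=k_p=0$, and for $1\le i\le p-1$ the ratio
$$
A_i=\frac{Z_{i-1}Z_{i+1}}{Z_i^2}=\prod_{j=1}^n(x-z_j)^{\rho_{i+1}(j)-\rho_i(j)-1}
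$$
is a polynomial. Consider tuples $y=(y_1,\dots,y_{p-1})$ of monic polynomials such that
$\deg y_i=k_{p-i}$ and $y_i(z_j)\ne0$ for all $i,j$. Put $y_0=y_p=1$.

\medskip
{\bf Definition}\ \ The {\it generating function} of $\I(z)$ is
\begin{equation}\label{Phi}
\Phi(y)=\prod_{i=1}^{p-1}\frac{\Delta(y_i)}{\Res(y_i,A_i)\,\Res(y_i,y_{i+1})}\,,
\end{equation}
where $\Delta$ is the discriminant and $\Res$ the resultant.

\medskip
Up to sign, this is the function of \cite[Sec.~1.3]{S} with the relative discriminants and
resultants multiplied out. Our $y_i$ is denoted there by $T_{p-i}$.

\medskip
{\bf Theorem 1} (\cite{S}, cf.\ \cite{MV1})\ \ {\it The formulas $W_i=Z_iy_i$ define a
bijection from the nondegenerate $p$-planes in $\I(z)$ onto the critical points of $\Phi$ with
non-zero critical value.}

\medskip
The proof occupies Secs.~\ref{s21}--\ref{s24}. The case $p=2$ goes back to Heine and Stieltjes.

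The difficulty lies in constructing a plane from a critical point. In \cite{S} one solves a
Fuchsian equation by iterated integrals, checks that no integration creates a singularity, and
computes the exponents. In \cite{MV1} and \cite{BMV} one replaces $y_i$ by a generic solution
of a Wronskian equation, proves that the new tuple is again critical, and repeats this along a
chain for each basis vector. Our proof needs neither integration nor auxiliary critical points.
Given $V_i$ with basis $u_1,\dots,u_i$, we ask whether $W_{i+1}$ lies in the image of the linear
map $u\mapsto\Wr(u_1,\dots,u_i,u)$. The critical point equations are necessary conditions,
linear in $W_{i+1}$, and the rank--nullity theorem shows that there are enough of them to be
sufficient. This is Proposition~\ref{P1}. The easy direction, from planes to critical points,
is argued as in \cite{MV1}, \cite{BMV}.

\subsection{Bethe vectors in the $\ls_p$ Gaudin model}\label{s13}
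Let $\alpha_1,\dots,\alpha_{p-1}$ be the simple roots of $\ls_p$, with $(\alpha_i,\alpha_i)=2$.
Let $L$ be the tensor product of the irreducible representations with highest weights
$\Lambda_1,\dots,\Lambda_n$, where $(\Lambda_j,\alpha_i)=w_i(j)-w_{i+1}(j)$. Denote by
$\Sing_\kk L$ the space of singular vectors of weight $\sum\Lambda_j-\sum k_i\alpha_i$. As in
\cite{S}, this weight is always taken to be dominant.

As a function of the roots of the $y_i$, $\Phi$ is the {\it master function} of the Gaudin model
on $\Sing_\kk L$. The {\it Bethe vectors} are the values at its critical points of the weight
function of \cite{SchV}, which is recalled in Sec.~\ref{s31}. The dimension of $\Sing_\kk L$ is
the intersection number $\sigma_{\w(1)}\cdots\sigma_{\w(n+1)}$, see \cite{F1}. So Theorem~1,
with the supplement in Sec.~\ref{s25}, also gives the following bound of \cite{S}, \cite{MV1}.

\medskip
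{\bf Corollary from Theorem 1}\ \ {\it There are at most $\dim\Sing_\kk L$ Bethe vectors.}

\subsection{Special Schubert intersections}\label{s14}
The intersection $\I(z)$ is {\it special} if $\w(j)=(m_j,0,\dots,0)$ with $m_j>0$ for
$1\le j\le n$. Then $L=\Sym^{m_1}\C^p\otimes\dots\otimes\Sym^{m_n}\C^p$. ``Generic'' will mean
``outside a proper algebraic subset of $\C^n$''.

\medskip
{\bf Theorem 2}\ \ {\it In the special case, for generic $z$, the intersection $\I(z)$ is
transversal, all its planes are nondegenerate, and the Bethe vectors form a basis of
$\Sing_\kk L$.}

\medskip
This is Theorem~2 of \cite{S} together with its Corollary. The proof is completed in
Sec.~\ref{s44}.

The argument in \cite{S} treats two symmetric powers and refers to the asymptotic method of
\cite{RV} for $n>2$. That method needs critical points for products
$\Gamma\otimes\Sym^m\C^p$, where $\Gamma$ is an irreducible summand of the product of the
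preceding factors; cf.\ \cite{S2}. Such critical points may fail to exist, for instance when
$p=3$, $\Gamma$ has highest weight $(2,3)$, and $m=49$, see \cite{MV3}. The theorem was proved
for $m_1=\dots=m_n=1$ in \cite{MV2}, and transversality is due to \cite{EH1}, \cite{So}.
The correspondence between planes and eigenvectors in \cite{MTV} holds for all weights, but
does not assert that the planes are nondegenerate. We have not found an earlier complete proof
of Theorem~2. The new step is Proposition~\ref{P5}: for generic $z$, the polynomials
$W_1,\dots,W_p$ are pairwise coprime.

\bigskip\noindent
{\bf Plan of the paper}

Sec.~\ref{s2} proves Theorem~1 and is independent of what follows. Sec.~\ref{s3} shows that
transversal nondegenerate planes give linearly independent Bethe vectors, provided the roots are
distinct. Its results are known, and we include short proofs. Sec.~\ref{s4} treats special
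intersections and proves Theorem~2. There we use Pieri's formula and basic intersection theory.

\section{The generating function of a Schubert intersection}\label{s2}

\subsection{Wronskians}\label{s21}
We need two classical identities. The first is the Vandermonde formula
\begin{equation}\label{mon}
\Wr(x^{r_1},\dots,x^{r_i})=\prod_{a<b}(r_b-r_a)\cdot x^{r_1+\dots+r_i-i(i-1)/2}.
\end{equation}
Take lowest terms at a point, or highest terms. We see that the Wronskian of a space with orders,
or degrees, $r_1,\dots,r_i$ has order, or degree, $\sum_l(r_l-l+1)$. In particular the Wronski
determinant of linearly independent polynomials is non-zero. It also follows that in any flag
$V_1\subset V_2\subset\cdots$ with $\dim V_i=i$ and Wronskians $W_i$, the order at $\xi$ and the
degree gained in passing from $V_{i-1}$ to $V_i$ are
\begin{equation}\label{new}
\ord_\xi W_i-\ord_\xi W_{i-1}+i-1\qquad\text{and}\qquad \deg W_i-\deg W_{i-1}+i-1 .
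\end{equation}

The second is Jacobi's identity
\begin{equation}\label{Jac}
\left(\frac{\Wr(u_1,\dots,u_{i-1},u)}{\Wr(u_1,\dots,u_i)}\right)'=
\frac{\Wr(u_1,\dots,u_{i-1})\,\Wr(u_1,\dots,u_i,u)}{\Wr(u_1,\dots,u_i)^2}\,.
\end{equation}
To verify it, note that $u^{(i)}$ has the same coefficient on both sides. The difference is a
linear form in $u,\dots,u^{(i-1)}$ which vanishes for $u=u_1,\dots,u_i$. It is zero because
$\Wr(u_1,\dots,u_i)\ne0$.

\subsection{The critical point equations}\label{s22}
Call a tuple $y$ {\it admissible} if each $y_i$ has simple roots, is coprime to $y_{i\pm1}$, and
does not vanish at any $z_j$. These are the points of the domain of $\Phi$ where its value is
finite and non-zero. Near such a point the roots are local coordinates. The derivative of
$\log\Phi$ with respect to a root $t$ of $y_i$ is
$$
\frac{y_i''(t)}{y_i'(t)}-\frac{h'(t)}{h(t)}\,,\qquad h=A_iy_{i-1}y_{i+1},
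$$
while the residue of $h/y_i^2$ at $t$ is $(h'y_i'-hy_i'')(t)/y_i'(t)^3$. Put $W_i=Z_iy_i$.
An admissible tuple is thus critical if and only if, for $1\le i\le p-1$,
\begin{equation}\label{crit}
\frac{W_{i-1}W_{i+1}}{W_i^2}=\frac{A_iy_{i-1}y_{i+1}}{y_i^2}\quad\text{has zero residues.}
\end{equation}

\subsection{The dimension count}\label{s23}

\begin{prop}\label{P1}
Let $y$ be an admissible critical point and $1\le i<p$. Every flag of spaces of polynomials
$V_1\subset\dots\subset V_i$ with Wronskians $W_1,\dots,W_i$ extends by a space $V_{i+1}$ with
Wronskian $W_{i+1}$.
\end{prop}

\pf By (\ref{new}), $V_i$ has orders $\rho_1(j),\dots,\rho_i(j)$ at $z_j$. Choose a basis
$u_1,\dots,u_i$ adapted to the flag. For large $N$, consider the linear map
$$
D:\Poly_N\to\Poly_{N+\deg W_i-i}\,,\qquad Du=\Wr(u_1,\dots,u_i,u).
$$
Its kernel is $V_i$, so its image has codimension $\deg W_i$.

Let $U\subset\Poly_N$ consist of the polynomials which, for each $j$, agree with some element of
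$V_i$ modulo $(x-z_j)^{\rho_{i+1}(j)}$. It contains $V_i$, and its codimension is
$\sum_j(\rho_{i+1}(j)-i)=\deg Z_{i+1}-\deg Z_i$. Therefore $D(U)$ has codimension
$$
\deg W_i+\deg Z_{i+1}-\deg Z_i=\deg Z_{i+1}+\deg y_i .
$$

Let $B$ consist of the polynomials $F=Z_{i+1}g$ in the target, with $g$ a polynomial, for which
$W_{i-1}F/W_i^2=A_iy_{i-1}g/y_i^2$ has zero residues. Each root $t$ of $y_i$ imposes one condition
of the form $g'(t)=c_t\,g(t)$, and for large $N$ these are independent. So $B$ also has
codimension $\deg Z_{i+1}+\deg y_i$.

For $u\in U$, the polynomial $Du$ is divisible by $Z_{i+1}$ by (\ref{mon}), and
$W_{i-1}Du/W_i^2$ is the derivative of a rational function by (\ref{Jac}). Hence $D(U)\subset B$,
and so $D(U)=B$. By (\ref{crit}) we have $W_{i+1}\in B$. Write $W_{i+1}=Du$ and take
$V_{i+1}=V_i+\C u$. \epf

\subsection{Proof of Theorem 1}\label{s24}
Let $V$ be nondegenerate. By Sec.~\ref{s21}, $W_i=Z_iy_i$, where $y_i$ has degree $k_{p-i}$ and
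does not vanish at any $z_j$. Neighboring $y_i$ are coprime by definition. Identity (\ref{Jac})
with $u\in V_{i+1}\setminus V_i$ gives a polynomial $P$ such that
$$
W_{i-1}W_{i+1}=P'W_i-PW_i'=W_i^2\,(P/W_i)' .
$$
The first equality shows that the roots of $y_i$ are simple, and the second gives (\ref{crit}).
Thus $y$ is an admissible critical point. It determines $V$, since $V_1=\C W_1$ and $V_{i+1}$
consists of all polynomials $u$ with $\Wr(u_1,\dots,u_i,u)\in\C W_{i+1}$.

Conversely, let $y$ be an admissible critical point. Starting from $V_1=\C W_1$,
Proposition~\ref{P1} produces a flag with Wronskians $W_1,\dots,W_p$. By (\ref{new}), $V_i$ has
orders $\rho_1(j),\dots,\rho_i(j)$ at $z_j$ and degrees $d_1,\dots,d_i$. So $V_p\in\I(z)$,
$V_i=V_p\cap\Poly_{d_i}$, and $V_p$ is a nondegenerate plane with tuple $y$. \epf

\subsection{Roots at the marked points}\label{s25}
Expression (\ref{Phi}) stays finite and non-zero if $y_i$ acquires a simple root at a point $z_j$
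where $A_iy_{i-1}y_{i+1}$ does not vanish. Such tuples have to be excluded from Theorem~1. For
example, take $p=d=3$, $z=(-1,0,1)$ and $\w(1)=\w(2)=\w(3)=(1,0,0)$. Then $y=(x,\,x^2-1/3)$
satisfies (\ref{crit}), but $V_1=\C x$ has order $1$ at $0$. In the Gaudin model these solutions
are often allowed, so we record that they too come from planes.

\begin{lemma}\label{L1}
Let the $y_i$ be monic of degrees $k_{p-i}$, with simple roots, and coprime to
$A_iy_{i-1}y_{i+1}$. If {\rm(\ref{crit})} holds, then some $V\in\I(z)$ has $W_i=Z_iy_i$ for all $i$.
\end{lemma}

\pf If $y_i(z_j)=0$, then $\rho_{i+1}(j)=\rho_i(j)+1$ and $y_{i\pm1}(z_j)\ne0$. By (\ref{new}),
the flag then gains the order $\rho_{i+1}(j)$ at step $i$ and the order $\rho_i(j)$ at step $i+1$.
For such $j$, define $U$ with the modulus $(x-z_j)^{\rho_i(j)}$. This imposes
$\rho_i(j)-(i-1)=\rho_{i+1}(j)-i$ conditions, as before, and $Du$ is still divisible by $Z_{i+1}$.
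The rest of the construction is unchanged. \epf

\section{Bethe vectors in the $\ls_p$ Gaudin model}\label{s3}

\subsection{The weight function}\label{s31}
Denote the roots of all the $y_i$ by $t_a$, $a\in I$. Give $a$ the {\it color} $c(a)=i$ if $t_a$
is a root of $y_{p-i}$. Let $S^\kk$ be the group of color-preserving permutations of $I$. Adjoin
letters $*_1,\dots,*_n$, fixed by $S^\kk$, and put $t_{*_j}=z_j$. For $a,b\in I$ set
$$
\gamma_{ab}=-(\alpha_{c(a)},\alpha_{c(b)}),\qquad \gamma_{a*_j}=(\alpha_{c(a)},\Lambda_j).
$$
With $b$ running over all letters, (\ref{Phi}) gives
$$
\beta_a(t):=-\frac{\partial\log\Phi}{\partial t_a}=\sum_{b\ne a}\frac{\gamma_{ab}}{t_a-t_b}\,.
$$
Here and in Sec.~\ref{s32} we consider only points $t$ at which all the $t_b$, including the $z_j$,
are distinct.

An {\it arrangement} $\tau$ distributes $I$ among $n$ ordered, possibly empty, rows and appends
$*_j$ at the right end of the $j$-th row. Write $a^+$ for the right neighbor of $a$. Let $e_i,f_i$ be
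the Chevalley generators and $v_j$ a highest weight vector of the $j$-th factor of $L$. Let
$F_\tau\in L$ be the tensor product of the vectors $f_{c(a_1)}\cdots f_{c(a_r)}v_j$ over the rows
$(a_1,\dots,a_r,*_j)$. The {\it weight function} of \cite{SchV} is
$$
\omega_I(t)=\sum_\tau[\tau]_t\,F_\tau,\qquad [\tau]_t=\prod_{a\in I}\frac1{t_a-t_{a^+}}\,.
$$
It is $S^\kk$-invariant, so a critical orbit defines one Bethe vector.

Inserting a new letter $a$ between neighbors $b',b$ multiplies $[\tau]_t$ by
$(t_a-t_b)^{-1}-(t_a-t_{b'})^{-1}$. The second term is absent if $b$ begins the row. Summing over
positions gives the following rule:
\begin{equation}\label{ins}
\sum_{\tau'}[\tau']_t=\frac{[\tau]_t}{t_a-t_b}\,,
\end{equation}
where $\tau'$ runs over the insertions of $a$ anywhere to the left of $b$ in the row of $b$.

\subsection{Orthogonality}\label{s32}
Each factor of $L$ has a symmetric bilinear form for which $\langle v_j,v_j\rangle=1$ and $e_i$ is
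adjoint to $f_i$. Give $L$ the product of these Shapovalov forms. The next statement is known from
\cite{RV}, \cite{MV2}, \cite{V}. The determinant argument below is the one used for the scattering
equations in \cite{CHY}; for the expansion over trees, cf.\ \cite{Fr}.

\begin{prop}\label{P2}
If $t$ is a critical point, then $\omega_I(t)\in\Sing_\kk L$, and
$\langle\omega_I(t),\omega_I(t)\rangle$ is the Hessian determinant of $\log\Phi$ at $t$. The Bethe
vectors of different critical orbits are orthogonal.
\end{prop}

\pf The operator $e_i$ acts on $F_\tau$ by deleting one letter $a$ of color $i$, with coefficient
$\sum_b\gamma_{ab}$, summed over the letters to the right of $a$ in its row. By (\ref{ins}),
\begin{equation}\label{e}
e_i\,\omega_I(t)=\sum_{c(a)=i}\beta_a(t)\,\omega_{I\setminus a}(t)
\end{equation}
for every $t$. This proves the first claim.

The vector $\omega_I(t')$ is a sum, over the distributions of $I$ among the rows, of tensor
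products of one-row weight functions. Formula (\ref{e}) with $n=1$ applies to each of these. In
$\langle F_\tau,\omega_I(t')\rangle$, move the operators $f_{c(a)}$ to the other side, from left to
right in each row. Each removes a letter $\sigma(a)$ of the same color, and we obtain
$$
\langle F_\tau,\omega_I(t')\rangle=\sum_{\sigma\in S^\kk}\ \prod_{a\in I}\
\sum_{b\text{ right of }a}\frac{\gamma_{ab}}{t'_{\sigma(a)}-t'_{\sigma(b)}}\,.
$$
Expanding the product means choosing a parent $b(a)$ to the right of each $a$. This defines a
forest with roots $*_1,\dots,*_n$. For a fixed forest, the sum of $[\tau]_t$ over the arrangements
in which it occurs is $\prod_a(t_a-t_{b(a)})^{-1}$, as we see by removing one leaf at a time and
using (\ref{ins}).

The matrix-tree theorem says that, for symmetric edge weights $x_{ab}$, the sum of
$\prod_a x_{a\,b(a)}$ over these forests is the determinant of the operator
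$\eta\mapsto\big(\sum_{b\neq a} x_{ab}(\eta_a-\eta_b)\big)_a$ on $\C^I$, where $\eta_{*_j}=0$. Hence
$$
\langle\omega_I(t),\omega_I(t')\rangle=\sum_{\sigma\in S^\kk}\det\HH(t,\sigma t'),\qquad
\big(\HH(t,t')\eta\big)_a=\sum_{b\ne a}\frac{\gamma_{ab}\,(\eta_a-\eta_b)}{(t_a-t_b)(t'_a-t'_b)}\,.
$$
Now $\HH(t,t')(t-t')=\beta(t')-\beta(t)$. So $\det\HH(t,t')=0$ for distinct critical points $t,t'$.
Finally, $\HH(t,t)$ is the Hessian matrix of $\log\Phi$. \epf

\subsection{Transversality and the Hessian}\label{s33}
The following is a case of the equality of multiplicities proved in \cite{BMV}.

\begin{prop}\label{P3}
If $\I(z)$ is transversal at a nondegenerate plane $V$, then the Hessian matrix of $\log\Phi$ at the
corresponding critical point is invertible.
\end{prop}

\pf Let $R=\C[\varepsilon]/(\varepsilon^2)$. If $\eta$ is in the kernel of the Hessian, then the
polynomials $y_i$ with roots $t_a+\varepsilon\eta_a$ satisfy (\ref{crit}) over $R$. We repeat the
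construction of the flag over $R$, starting from $V_1=RW_1$. Suppose that $V_i$ has a monic basis
of degrees $d_1,\dots,d_i$ and, for each $j$, a basis $(x-z_j)^{\rho_l(j)}h_l$, $l\le i$, with
$h_l(z_j)$ invertible.

The modules $U$ and $B$ are defined by linear equations which are independent modulo
$\varepsilon$. They are therefore free and reduce to the former $U$ and $B$. The inclusion
$D(U)\subset B$ holds as before. It is an equality modulo $\varepsilon$, hence an equality. Thus
$W_{i+1}=Du$ with $u\in U$. By (\ref{mon}), $u$ has no terms of degree above $d_{i+1}$. So
$V_{i+1}=V_i+Ru$ has bases of the same two kinds, invertibility being checked modulo $\varepsilon$.

The resulting $V_p$ is a tangent vector at $V$ to all the Schubert cells. By transversality,
$V_p=V\otimes R$. Then its parts $V_i$ of degree at most $d_i$ are undeformed, and so are their
Wronskians. Hence $\eta=0$. \epf

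\section{Bethe vectors in the tensor product of symmetric powers}\label{s4}

\subsection{Special Schubert varieties and collisions}\label{s41}
Put $M=m_1+\dots+m_n$ and $\lambda=(M-k_1,\,k_1-k_2,\dots,k_{p-2}-k_{p-1},\,k_{p-1})$. Dominance of
the weight means that $\lambda$ is a partition. All partitions below have at most $p$ rows. Let
$\Omega^\lambda$ be the closure of the cell of planes with degrees $d_i=\lambda_{p+1-i}+i-1$. Its
dimension is $|\lambda|$. The special intersection attached to $\Sing_\kk L$ is
$$
\I(z)=\Omega_{(m_1)}(z_1)\cap\dots\cap\Omega_{(m_n)}(z_n)\cap\Omega^\lambda .
$$
Write $\lambda'\prec\lambda$ if $\lambda_1\ge\lambda'_1\ge\lambda_2\ge\dots\ge\lambda_p\ge\lambda'_p\ge0$.
By Pieri's formula \cite{F1}, $\sigma_{(m)}\cdot[\Omega^\lambda]$ is the sum of the classes
$[\Omega^{\lambda'}]$ with $\lambda'\prec\lambda$ and $|\lambda'|=|\lambda|-m$. The formula also shows
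that a product of $q$ special classes contains only classes with at most $q$ rows. Together with
its version for representations, it shows that both the intersection number of $\I(z)$ and
$\dim\Sing_\kk L$ equal the number $K$ of chains
$$
\emptyset=\lambda^0\prec\lambda^1\prec\dots\prec\lambda^n=\lambda,\qquad |\lambda^j|-|\lambda^{j-1}|=m_j .
$$
Neither $\I(z)$ nor $K$ changes when $d$ is increased, so we take $d\ge M+p-1$.

We use the following standard facts \cite{F2}. In a smooth variety, the codimension of each
component of an intersection is at most the sum of the codimensions. If equality always holds, the
intersection product is a positive combination of the components, and a point has coefficient $1$
exactly when the intersection is transversal there. An irreducible subvariety of $G\times S$
dominating a smooth curve $S$ is flat over $S$, so its fibers have the same pure dimension and the
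same class.

The next lemma goes back to Eisenbud and Harris \cite{EH1}, \cite{EH2}.

\begin{lemma}\label{L2}
Let $S$ be a smooth curve and $o\in S$. Let $\xi_1,\dots,\xi_q:S\to\p^1$ be morphisms whose values
are distinct at each $s\ne o$ and all equal to $\xi$ at $o$. For Schubert indices $\nu_1,\dots,\nu_q$,
let $\X\subset G\times S$ be the closure of the family $\bigcap_j\Omega_{\nu_j}(\xi_j(s))$, $s\ne o$.
Then the fiber $\X_o$ is the union of those $\Omega_\mu(\xi)$ for which $\sigma_\mu$ occurs in
$\sigma_{\nu_1}\cdots\sigma_{\nu_q}$.
\end{lemma}

\pf Put $c=\sum|\nu_j|$. The Wronskian of a plane in $\X_o$ has a root of multiplicity at least $c$
at $\xi$. So $\X_o$ lies in the union of the $\Omega_\mu(\xi)$ with $|\mu|=c$. After shrinking $S$,
every component of $\X$ meets $\X_o$, and hence dominates $S$. Its codimension is at most $c$. It
follows that all fibers have pure codimension $c$, and that $\X_o$ is a union of varieties
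$\Omega_\mu(\xi)$.

Over $S\setminus o$, the intersection product of the $q$ families is a positive combination of the
components of $\X$. Specializing to $o$ expresses $\sigma_{\nu_1}\cdots\sigma_{\nu_q}$ as a positive
combination of the classes of the components of $\X_o$. The lemma follows because Schubert classes
are linearly independent. \epf

\subsection{Points far apart}\label{s42}
Fix $0\le q\le n$. For a partition $\mu$ of $m_1+\dots+m_q$ with at most $q$ rows and a partition
$\lambda$ of $M$, consider the finite set
$$
J_n(\mu,\lambda)=\Omega_\mu(0)\cap\Omega_{(m_{q+1})}(z_{q+1})\cap\dots\cap
\Omega_{(m_n)}(z_n)\cap\Omega^\lambda .
$$
Part (a) below follows the induction of Sottile \cite{So}.

\begin{prop}\label{P4}
There are distinct non-zero $z_{q+1},\dots,z_n$ such that, for all $\mu$ and $\lambda$ as above,
\begin{itemize}
\item[(a)] $J_n(\mu,\lambda)$ has at least as many points as there are chains
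$\mu=\lambda^q\prec\dots\prec\lambda^n=\lambda$ with $|\lambda^j|-|\lambda^{j-1}|=m_j$;
\item[(b)] every $V\in J_n(\mu,\lambda)$ has $W_k(0)\ne0$ whenever $k<p$ and $k\le p-q$.
\end{itemize}
\end{prop}

\pf Let $n=q$. The $i$-th order of a plane at $0$ is at most its $i$-th degree, and $|\mu|=|\lambda|$.
So the set is empty unless $\lambda=\mu$. If $\lambda=\mu$, it contains a plane spanned by monomials.
In this case $V_k=\Poly_{k-1}$ for $k\le p-q$, so $W_k=1$.

Suppose $z_{q+1},\dots,z_{n-1}$ have been chosen, and let $z_n\to\infty$. By Lemma~\ref{L2}, any
limit $V'$ of planes $V\in J_n(\mu,\lambda)$ lies in some $J_{n-1}(\mu,\lambda')$ with
$\lambda'\prec\lambda$. Its degrees satisfy $d'_k\le d_k<d'_{k+1}$. Hence
$V'\cap\Poly_{d_k}=V'_k$, and $V_k$ tends to $V'_k$. The condition $W_k(0)=0$ says that $V_k$ contains
a non-zero multiple of $x^k$. It is closed and fails for $V'_k$. By compactness of $G$, (b) holds for
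all large $z_n$.

Conversely, let $V'\in J_{n-1}(\mu,\lambda')$ with $\lambda'\prec\lambda$. Let $\X\subset G\times\p^1$ be the
closure of the family $\Omega_{(m_n)}(z_n)\cap\Omega^\lambda$. It contains $(V',\infty)$ by
Lemma~\ref{L2}, and its components have dimension at least $|\lambda'|+1$. The other Schubert
conditions have total codimension $|\lambda'|$, so the subset of $\X$ which they define contains a
curve through $(V',\infty)$. This subset has a finite fiber over $\infty$, so the curve dominates
$\p^1$. Thus $J_n(\mu,\lambda)$ has a point near $V'$ for all large $z_n$. The sets
$J_{n-1}(\mu,\lambda')$ are disjoint, and (a) follows. \epf

\begin{cor}\label{C1}
For generic $z$, the intersection $\I(z)$ is transversal and has $K$ points.
\end{cor}

\pf Part (a) with $q=0$ gives one $z$ with at least $K$ points, and there every multiplicity must be
$1$. Among the $z$ with distinct coordinates, failure of transversality is a Zariski closed
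condition, since $G$ is projective. \epf

\subsection{The Wronskians are coprime}\label{s43}

\begin{prop}\label{P5}
For generic $z$ and every $V\in\I(z)$, the polynomials $W_1,\dots,W_p$ are pairwise coprime.
\end{prop}

The idea is that a root of $W_l$ can be moved, in codimension $p-l$, to a place where $p-l+1$ of the
points $z_j$ meet. By Proposition~\ref{P4}(b), no earlier Wronskian vanishes at a general such place.
Step~2 below is a variant of the usual dimension estimate for degeneracy loci, cf.\ \cite{EE}.

\medskip
\pf Let $X\subset G\times\C^n$ be the closure of the set of pairs $(V,z)$ with distinct $z_j$ and
$V\in\I(z)$. On $X$ we have $W_V=\prod(x-z_j)^{m_j}$, so $V$ stays in the open cell of
$\Omega^\lambda$. The projection $X\to\C^n$ is proper, and its fibers are finite because the cell is
affine. Each $V$ has a unique basis $u_1,\dots,u_p$ in which $u_a$ is monic of degree $d_a$ and
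contains no $x^{d_b}$ with $b\ne a$. Its coefficients are regular functions on $X$.

Every point of $X$ is reached along a curve on which the $z_j$ are generically distinct. So
Lemma~\ref{L2} and Pieri's formula give:
\begin{itemize}
\item[$(*)$] if $(V,z)\in X$ and exactly $q$ coordinates of $z$ vanish, then the Schubert index of $V$
at $0$ has at most $q$ rows.
\end{itemize}

Fix $1\le k<l\le p$. Let $Y\subset X$ be given by $W_k(0)=W_l(0)=0$, and let $\CC\subset\C^n$ be its
image. Rescaling $x$ shows that $\CC$ is a closed cone. If $W_k$ and $W_l$ have a common root for
some $V\in\I(z)$, then translating $x$ shows that $z\in\CC+\C\,(1,\dots,1)$. It suffices to prove
that $\CC$ is empty or has dimension at most $n-2$. Assume the contrary.

\smallskip
{\it Step 1.} For $q\le\min(n,p-k)$, the cone $\CC$ contains no coordinate subspace of codimension
$q$. Indeed, renumber the points so that the subspace is $z_1=\dots=z_q=0$, and take its point given
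by Proposition~\ref{P4}. By $(*)$, every plane of $X$ over this point lies in some $J_n(\mu,\lambda)$,
so it has $W_k(0)\ne0$.

Since $0\in\CC$, it follows that $n>p-k$. Put $s=p-l$, so that $s+1\le p-k$ and $s+2\le n$. Let
$\Sigma$ be the set of $z$ with at least $s+1$ zero coordinates. Taking $q=s+1$ gives
$\dim(\CC\cap\Sigma)\le n-s-2$. For a general linear subspace $H\subset\C^n$ of dimension $s+2$, we
therefore have
\begin{equation}\label{H}
H\cap\CC\cap\Sigma=\{0\},\qquad \dim(H\cap\CC)\ge s+1 .
\end{equation}

\smallskip
{\it Step 2.} For $\eta=(\eta_0,\dots,\eta_{l-1})\in\C^l$, put
$\varphi_a=\sum_{r}\eta_r\,u_a^{(r)}(0)$. For $l\le b\le p$, let
$$
Q_b=\{(V,z,\eta)\ :\ (V,z)\in Y,\ \ 0\ne z\in H,\ \ \eta\ne0,\ \ \varphi_1=\dots=\varphi_b=0\}.
$$
As $W_l(0)=0$ on $Y$, the first $l$ equations always have a line of solutions $\eta$. So
$\dim Q_l\ge s+2$. We claim that, for $b>l$, the function $\varphi_b$ has a zero on every irreducible
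component $Q$ of $Q_{b-1}$ of dimension at least $3$.

The torus $(\C^*)^2$ acts on $Q$ by
$$
z\mapsto cz,\qquad u_a(x)\mapsto c^{d_a}u_a(x/c),\qquad \eta_r\mapsto c'c^r\eta_r ,
$$
and multiplies $\varphi_b$ by $c'c^{d_b}$. Note that $d_b\ge b-1\ge l>r$. If $\varphi_b$ has no zero,
the functions
$$
g_{rj}=\eta_r\,z_j^{\,d_b-r}/\varphi_b
$$
are regular and invariant on $Q$. Every orbit meets the compact subset $\|z\|=\|\eta\|=1$, so they are
constant by the maximum principle. Choose $r,j$ with $g_{rj}\ne0$. Every orbit contains a point with
$z_j=\varphi_b=1$. At that point $\eta_{r'}=g_{r'j}$ and $z_{j'}^{\,d_b-r}=g_{rj'}/g_{rj}$ for all
$r',j'$. This leaves finitely many possibilities for $\eta$ and $z$, and hence for $V$. So $Q$ is a
finite union of orbits and $\dim Q\le2$. The claim is proved.

Each of the $s$ equations $\varphi_{l+1},\dots,\varphi_p$ therefore lowers the dimension by at most one,
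and $Q_p$ contains a point $(V,z,\eta)$. The first $l$ Taylor coefficients at $0$ are then linearly
dependent on $V$. Hence one of $0,\dots,l-1$ is not an order of $V$ at $0$, and the Schubert index of
$V$ at $0$ has more than $p-l=s$ rows. By $(*)$ we get $z\in\Sigma$, which contradicts (\ref{H}). \epf

\subsection{Proof of Theorem 2}\label{s44}
Take $z$ for which Corollary~\ref{C1} and Proposition~\ref{P5} hold. The intersection $\I(z)$ is
transversal and has $K$ points. For each of them and each $i<p$, the polynomial $W_i$ is coprime to
$W_p=\prod(x-z_j)^{m_j}$. So $V_i$ has orders $0,\dots,i-1$ at every $z_j$. Since $W_i$ and $W_{i+1}$
are also coprime, all $K$ planes are nondegenerate.

By Theorem~1 there are exactly $K$ critical orbits, and by Lemma~\ref{L1} no more appear if roots at
the marked points are allowed. At each critical point, the numbers $t_a$ and $z_j$ are all distinct.
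By Propositions~\ref{P2} and~\ref{P3}, the $K$ Bethe vectors lie in $\Sing_\kk L$, are pairwise
orthogonal, and have non-zero squares. Hence they are linearly independent. As
$K=\dim\Sing_\kk L$, they form a basis. \epf

\end{document}
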